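\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumptions}[equation]{Assumptions}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Strongly Noetherian Algebras That Are Not Universally Noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artin, Small and Zhang call an algebra strongly noetherian if its tensor product with every commutative noetherian algebra is noetherian, and universally noetherian if the same is true without the word ``commutative.'' We show that these conditions are different. Over $\mathbb{C}$, for instance, there is a strongly noetherian simple domain $A$ of Gelfand--Kirillov dimension two for which $A\otimes A$ is not noetherian. It is a quantum torus whose lattice has been modified at infinitely many points of $\PP^1_{\ZZ}$, in a way that resembles na{\"\i}ve blowing up.

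Over an arbitrary field we also construct a finitely generated, strongly noetherian simple domain whose enveloping algebra is not noetherian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The noetherian property of an algebra can be lost under a change of base, and in \cite{ASZ} Artin, Small and Zhang singled out classes of algebras for which this does not happen. The purpose of this paper is to show that the two most restrictive of these classes are distinct. We begin by recalling the terminology.

Let $k$ be a field; unadorned tensor products are taken over $k$. A $k$-algebra $A$ is
\begin{enumerate}
\item[(a)] \emph{stably right noetherian} if $A\otimes L$ is right noetherian for every field $L\supseteq k$;
\item[(b)] \emph{strongly right noetherian} if $A\otimes C$ is right noetherian for every commutative noetherian $k$-algebra $C$;
\item[(c)] \emph{universally right noetherian} if $A\otimes R$ is right noetherian for every right noetherian $k$-algebra $R$.
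\end{enumerate}
When no side is mentioned, the condition is required on both sides. Clearly (c)$\Rightarrow$(b)$\Rightarrow$(a).

Resco and Small \cite{ReS} found a finitely generated noetherian algebra that fails (a); for positive results on that condition see \cite{Be,Ro3}. Conditions (a) and (b) are separated by Rogalski's algebras \cite{Ro1} and, more generally, by the na{\"\i}ve blowup algebras of \cite{KRS,RS}. As far as we know, it has been open since \cite{ASZ} whether (b) implies (c). The closest result is in \cite{Ro2}, where there is a noetherian graded algebra whose tensor square is left but not right noetherian. However, that algebra is not strongly right noetherian, so the failure can already be seen with commutative coefficients.

Our first theorem shows that (b) does not imply (c), even for simple domains of quadratic growth.

\begin{theorem}\label{mainthm}
Let $k$ be an algebraically closed field that is not algebraic over a finite field. Then there is a $k$-algebra $A$ with the following properties.
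\begin{enumerate}
\item $A$ is a simple hereditary noetherian domain of Gelfand--Kirillov dimension $2$, and $A\cong A^{\op}$.
\item If $R$ is any right (respectively left) noetherian PI $k$-algebra, then $A\otimes R$ is right (respectively left) noetherian. In particular, $A$ is strongly noetherian.
\item $A\otimes A$ is neither right nor left noetherian. In particular, $A$ is not universally noetherian on either side.
\item The quotient division ring $D$ of $A$ also satisfies {\rm(2)}, but $A\otimes D$ and $D\otimes D$ are neither right nor left noetherian.
\end{enumerate}
\end{theorem}

This algebra is not finitely generated. At the price of faster growth, we can obtain finite generation and also remove the restriction on the field.

\begin{theorem}\label{mainthm2}
Over every field $k$ there is a finitely generated simple noetherian domain $T$ such that:
\begin{enumerate}
\item $T$ and its quotient division ring $Q$ satisfy the conclusion of Theorem~\ref{mainthm}(2), and so are strongly noetherian;
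\item $T\otimes T^{\op}$ and $Q\otimes Q^{\op}$ are neither right nor left noetherian.
\end{enumerate}
\end{theorem}

Thus a tensor product of two finitely generated, strongly noetherian algebras need not be noetherian. Also, a finitely generated division algebra can be strongly noetherian without being doubly noetherian in the sense of \cite{YZ}.

Theorem~\ref{mainthm} is proved in Section~\ref{lattice}, where it is deduced from a necessary and sufficient criterion, Theorem~\ref{criterion}. Theorem~\ref{mainthm2} is proved in Section~\ref{affine}. Both proofs depend on the two general results about base change in Section~\ref{basechange}.

The constructions resemble na{\"\i}ve blowing up. In \cite{RS}, following \cite{Ro1,KRS}, one modifies a well-behaved algebra at each of infinitely many points of a projective scheme $X$. If these points are \emph{critically dense}, meaning that a proper closed subset contains only finitely many of them, then a given right ideal is affected by only finitely many of the modifications, and the resulting algebra is noetherian \cite[Proposition~2.12]{RS}. On the other hand, a module supported on the diagonal of $X\times X$ is affected by all of them, and this is why the algebra is not strongly noetherian \cite[Theorem~1.1(3,9)]{RS}.

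Both halves of this mechanism have analogues here, but a different object is being modified. For Theorem~\ref{mainthm} we take infinitely many closed points of $\PP^1_{\ZZ}$, and use them to enlarge the lattice of exponents of a quantum torus. The algebra is noetherian exactly when each section of $\PP^1_{\ZZ}$ contains only finitely many of the points. The diagonal again detects every modification. The difference is that the diagonal is now a module over $A\otimes A^{\op}$ and, because each modification is a free ring extension, nothing similar can happen over a commutative base. For Theorem~\ref{mainthm2} the modifications adjoin new variables, and the required general position comes from orbits of divisors under an automorphism.

Several ingredients are classical. Groups of rank two like ours go back to Pontrjagin \cite{Po}. The facts that we use about quantum tori of finite rank are due to McConnell and Pettit \cite{MP}. The diagonal argument is the one used for division rings in \cite{RSW}, and the device of producing infinitely many scalars as commutators of translates of one element is P.~Hall's \cite{Ha}.

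Finally, we note the limits of these results. Neither example is connected graded, and the algebra $T$ has infinite Gelfand--Kirillov dimension. We do not know whether (b) implies (c) for connected graded algebras, or for finitely generated algebras of finite Gelfand--Kirillov dimension.

\section{Definitions and background material}\label{background}

Modules are right modules unless we say otherwise. A \emph{PI algebra} is one that satisfies a monic multilinear identity with integer coefficients.

Let $F$ be a field, $\Gamma$ a torsion-free abelian group and $c:\Gamma\times\Gamma\to F^\times$ a bimultiplicative map. The \emph{twisted group algebra} $F_c\Gamma$ has basis $\{x^\alpha:\alpha\in\Gamma\}$ and product
\[
x^\alpha x^\beta=c(\alpha,\beta)\,x^{\alpha+\beta}.
\]
It is a domain, since $\Gamma$ can be ordered. If $\Lambda\subseteq\Gamma$ is a subgroup, then $F_c\Gamma$ is free over $F_c\Lambda$ on each side, on a basis of monomials that contains $1$. If $\Lambda$ is finitely generated, then $F_c\Lambda\otimes_FR$ is an iterated skew Laurent extension of $R$ for every $F$-algebra $R$. Hence $F_c\Lambda$ is universally noetherian \cite[Theorem~1.4.5]{MR}.

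We will use the following theorem of McConnell and Pettit; see \cite[Section~3]{MP}, and \cite{Br} for a generalization.

\begin{theorem}\label{MPthm}
Let $L$ be a field and $n\geq1$. Let $B$ be the $L$-algebra generated by $y_1^{\pm1},\dots,y_n^{\pm1}$ subject to $y_jy_i=p_{ij}y_iy_j$ for $i<j$, where the $p_{ij}\in L^\times$ are multiplicatively independent. Then $B$ has Krull dimension one and global dimension one. If $n\geq 2$ then $B$ is simple. \qed
\end{theorem}

In this situation $B/aB$ has finite length whenever $a\neq0$, since it is isomorphic to every factor of the chain $B\supseteq aB\supseteq a^2B\supseteq\cdots$. Our algebras will be unions of such rings, and the next lemma reduces the noetherian property to a question about simple modules.

\begin{lemma}\label{union}
Let $B=\bigcup B_n$ be an ascending union of rings as in Theorem~\ref{MPthm}. Assume that $B$ is free as a left $B_n$-module on a basis containing $1$, for each $n$. Assume also that, for each $n$ and each simple $B_n$-module $S$, the lengths of the $B_m$-modules $S\otimes_{B_n}B_m$ are bounded for $m\geq n$. Then $B$ is right noetherian and right hereditary.
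\end{lemma}

\begin{proof}
Let $S$ be a simple $B_n$-module. By freeness, $S\otimes_{B_n}B$ is the union of the subspaces $S\otimes_{B_n}B_m$. A finite strictly increasing chain of submodules of $S\otimes_{B_n}B$ remains strictly increasing when intersected with $S\otimes_{B_n}B_m$, for $m\gg0$. Hence $S\otimes_{B_n}B$ has finite length.

Now let $J$ be a right ideal of $B$ and choose $0\neq a\in J$, say with $a\in B_n$. As $B_n/aB_n$ has finite length, so does $B/aB\cong(B_n/aB_n)\otimes_{B_n}B$. Thus $J$ is finitely generated. It follows that $J=J_mB\cong J_m\otimes_{B_m}B$ for some right ideal $J_m$ of some $B_m$, and so $J$ is projective.
\end{proof}

\section{Base change for free towers}\label{basechange}

In this section we consider algebras that are free over each member of an infinite chain of subalgebras. Such a chain is harmless for commutative base change, but it always prevents the enveloping algebra from being noetherian.

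\begin{proposition}\label{PI}
Let $F$ be a field and let $A=\bigcup A_n$ be an ascending union of universally right noetherian $F$-algebras, with $A$ free as a left $A_n$-module for each $n$. If $A$ is stably right noetherian, then $A\otimes_FR$ is right noetherian for every right noetherian PI $F$-algebra $R$.
\end{proposition}

\begin{proof}
By noetherian induction we may assume that $A\otimes_F(R/I)$ is right noetherian for every nonzero ideal $I$ of $R$. Set $E=A\otimes_FR$ and $E_n=A_n\otimes_FR$.

Suppose first that $II'=0$ for nonzero ideals $I$ and $I'$ of $R$. Then $A\otimes_FI$ is a finitely generated right module over $A\otimes_F(R/I')$, and so it is noetherian. Since $E/(A\otimes_FI)$ is also noetherian, we are done in this case.

So assume that $R$ is prime. Let $C$ be its centre, with field of fractions $L$. By Posner's theorem \cite[Theorem~13.6.5]{MR}, $R\otimes_CL$ is finite dimensional over $L$. Thus the central localization $E\otimes_CL$ is a finitely generated module over its subring $A\otimes_FL$, and so it is right noetherian.

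Let $J$ be a right ideal of $E$. By the last paragraph there is a finitely generated right ideal $J'\subseteq J$ such that $J/J'$ is $C$-torsion. Write $J'=J_nE$ for a right ideal $J_n$ of some $E_n$, and put $M_n=E_n/J_n$. Since $E_n$ is right noetherian, the $C$-torsion submodule $t(M_n)$ is finitely generated. It is therefore killed by some $0\neq z\in C$. If $\{e_i\}$ is a basis of $A$ as a left $A_n$-module, then
\[
E/J'\ \cong\ M_n\otimes_{E_n}E\ =\ \bigoplus_i M_n\otimes e_i
\]
as $C$-modules. Hence $t(E/J')=\bigoplus_i t(M_n)\otimes e_i$. This is a finitely generated $E$-module that is killed by $z$, and so it is a noetherian module over $E/zE=A\otimes_F(R/zR)$. Since $J/J'\subseteq t(E/J')$, the right ideal $J$ is finitely generated.
\end{proof}

\begin{proposition}\label{diagonal}
Let $A$ be a $k$-algebra with a chain of subalgebras $A_1\subsetneq A_2\subsetneq\cdots$, such that $A$ is free as a right $A_n$-module on a basis containing $1$, for each $n$.
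\begin{enumerate}
\item $A\otimes A^{\op}$ is neither right nor left noetherian.
\item If $A$ and the $A_n$ are noetherian domains, and $D$ is the quotient division ring of $A$, then $D\otimes D^{\op}$ is neither right nor left noetherian.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Regard the bimodule $A\otimes_{A_n}A$ as a right module over $A^{\op}\otimes A$, and let $J_n$ be the annihilator of $1\otimes1$. Clearly $J_n\subseteq J_{n+1}$. Pick $a\in A_{n+1}\smallsetminus A_n$. Let $\{e_i\}$ be the given basis over $A_n$, with $e_0=1$, and write $a=\sum e_ia_i$ with $a_i\in A_n$. Then $a_i\neq0$ for some $i\neq0$. In $A\otimes_{A_n}A=\bigoplus e_i\otimes A$ we therefore have
\[
a\otimes1=\sum e_i\otimes a_i\ \neq\ 1\otimes a .
\]
So $a\otimes1-1\otimes a\in J_{n+1}\smallsetminus J_n$, and $A^{\op}\otimes A$ is not right noetherian. This algebra is isomorphic both to $A\otimes A^{\op}$ and to its own opposite, which proves (1).

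(2) Let $D_n\subseteq D$ be the quotient division ring of $A_n$, and let $a=\sum e_ia_i$ be as above. If $a\in D_n$, then $ab\in A_n$ for some $0\neq b\in A_n$. This forces $a_ib=0$ for all $i\neq0$, a contradiction. Hence $D_n\subsetneq D_{n+1}$, and part~(1) applies to $D$.
\end{proof}

\begin{lemma}\label{localize}
Let $A$ be a noetherian domain with quotient division ring $D$, and let $R$ be a $k$-algebra. If $A\otimes R$ is right (respectively left) noetherian, then so is $D\otimes R$.
\end{lemma}

\begin{proof}
Finitely many elements of $D$ have a common right denominator. Thus each right ideal of $D\otimes R$ is generated by its intersection with $A\otimes R$. The argument on the left is the same.
\end{proof}

\section{Blowing up a lattice}\label{lattice}

The following notation will be used for the whole of this section.

\begin{assumptions}\label{conv}
Fix an injective homomorphism $\QQ\to k^\times$, written $r\mapsto q^r$, and a group $\Gamma$ with $\ZZ^2\subseteq\Gamma\subseteq\QQ^2$. Put $\alpha\wedge\beta=\alpha_1\beta_2-\alpha_2\beta_1$ for $\alpha,\beta\in\QQ^2$. Let $A(\Gamma)$ be the twisted group algebra of $\Gamma$ with product
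\[
x^\alpha x^\beta=q^{\alpha\wedge\beta}x^{\alpha+\beta}.
\]
A \emph{lattice} will mean a finitely generated group $\Lambda$ with $\ZZ^2\subseteq\Lambda\subseteq\Gamma$.
\end{assumptions}

Such a homomorphism exists for the fields in Theorem~\ref{mainthm}. Indeed, $k^\times$ is then divisible and has an element $q$ of infinite order, and any extension of the map $n\mapsto q^n$ from $\ZZ$ to $\QQ$ is injective.

We have $x^\alpha x^\beta=q^{2\alpha\wedge\beta}x^\beta x^\alpha$. So, for each lattice $\Lambda$, the algebra $A(\Lambda)$ and all its extensions of scalars satisfy the hypotheses of Theorem~\ref{MPthm} with $n=2$. Since $\Gamma$ is an ascending union of lattices, $A(\Gamma)$ is a simple domain of Gelfand--Kirillov dimension $2$. Its opposite is obtained by replacing $q$ with $q^{-1}$, and so it will be enough to argue on the right.

The next definition plays the role of the saturation condition of \cite{RS}.

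\begin{definition}
The group $\Gamma$ is \emph{saturating} if $\Gamma\cap\ell$ is cyclic for every one-dimensional subspace $\ell\subset\QQ^2$.
\end{definition}

The main result of the section is as follows.

\begin{theorem}\label{criterion}
Keep Assumptions~\ref{conv} and set $A=A(\Gamma)$.
\begin{enumerate}
\item If $\Gamma$ is saturating, then $A$ is hereditary, and $A\otimes R$ is right (respectively left) noetherian for every right (respectively left) noetherian PI algebra $R$.
\item If $\Gamma$ is not saturating, then $A$ is neither right nor left noetherian.
\item If $\Gamma$ is finitely generated, then $A$ is universally noetherian. Otherwise, $A\otimes A^{\op}$ is neither right nor left noetherian.
\end{enumerate}
\end{theorem}

The main step is to bound the extent to which a simple module can break up as the lattice grows. We do this by attaching to each simple module a line in $\QQ^2$, and showing that only the enlargements along that line matter.

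\begin{proposition}\label{bound}
Assume that $\Gamma$ is saturating. Let $L\supseteq k$ be a field, and write $B_\Lambda=A(\Lambda)\otimes L$ for each lattice $\Lambda$. If $S$ is a simple $B_\Lambda$-module, then the length of the $B_{\Lambda'}$-module $S\otimes_{B_\Lambda}B_{\Lambda'}$ is bounded independently of the lattice $\Lambda'\supseteq\Lambda$.
\end{proposition}

\begin{proof}
Choose a basis $\beta,\gamma$ of $\Lambda$ and put $u=x^\beta$. For $\alpha\in\Gamma$ and $f\in L[u^{\pm1}]$ we have
\begin{equation}\label{twist}
f(u)\,x^\alpha=x^\alpha f(\rho_\alpha u),\qquad\text{where } \rho_\alpha=q^{2\beta\wedge\alpha}.
\end{equation}
Suppose that $S$ is torsion over $L[u^{\pm1}]$. Then some $0\neq s\in S$ is killed by an irreducible $f(u)\in L[u^{\pm1}]$, and $sx^{n\gamma}$ is killed by $f(\rho_\gamma^nu)$. Since $\rho_\gamma$ has infinite order, these polynomials generate distinct maximal ideals of $L[u^{\pm1}]$. So the elements $sx^{n\gamma}$ are linearly independent, and $S$ is not torsion over $L[x^{\pm\gamma}]$. After interchanging $\beta$ and $\gamma$ if necessary, we may therefore assume that $S$ is not torsion over $L[u^{\pm1}]$.

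Put $K=L(u)$. Given a lattice $\Lambda'\supseteq\Lambda$ and a $B_{\Lambda'}$-module $M$, set $V(M)=M\otimes_{L[u^{\pm1}]}K$. By \eqref{twist}, right multiplication by $x^\alpha$, for $\alpha\in\Lambda'$, extends to a bijection of $V(M)$ that is semilinear for the automorphism $u\mapsto\rho_\alpha u$ of $K$. When $\dim_KV(M)<\infty$, let $P_\alpha$ be the matrix of this map in some basis and define
\[
\delta_M(\alpha)=\operatorname{ord}_{u=0}\det P_\alpha\ \in\ \ZZ .
\]
The valuation $\operatorname{ord}_{u=0}$ vanishes on $L^\times$ and is preserved by every automorphism $u\mapsto\rho u$ with $\rho\in L^\times$. This has the following consequences.
\begin{enumerate}
\item[(i)] $\delta_M$ is independent of the basis, and is a homomorphism $\Lambda'\to\ZZ$ with $\delta_M(\beta)=\dim_KV(M)$.
\item[(ii)] $\delta_M$ is unchanged if $M$ is twisted by an $L$-algebra automorphism that multiplies each $x^\alpha$ by a scalar.
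\end{enumerate}
It is also clear that $\delta_M$ is additive on direct sums, and that the restriction of $\delta_M$ to $\Lambda$ depends only on the $B_\Lambda$-module structure of $M$.

As $B_\Lambda$ is not a division ring, $S$ is a proper factor of $B_\Lambda$. Hence $V(S)$ is a proper factor of the skew Laurent ring over $K$ in the variable $x^\gamma$, and so it is finite dimensional. It is nonzero by the choice of $\beta$. Therefore $\delta_S$ extends to a nonzero linear form $\delta:\QQ^2\to\QQ$. Put $\ell=\ker\delta$, and define positive integers $m$ and $h$ by
\[
\delta(\Lambda)=m\ZZ,\qquad h=[\,\Gamma\cap\ell:\Lambda\cap\ell\,].
\]
The index $h$ is finite because $\Gamma$ is saturating. We claim that $hm$ is the required bound.

Let $N=[\Lambda':\Lambda]$ and $M=S\otimes_{B_\Lambda}B_{\Lambda'}$. As a $B_\Lambda$-module, $M$ is the direct sum of $N$ simple modules $S\otimes x^\alpha$, each of which is a twist of $S$ as in (ii). Let $M'$ be a composition factor of $M$ over $B_{\Lambda'}$. Over $B_\Lambda$ it is a direct sum of, say, $e$ such twists. Thus $\delta_{M'}$ agrees with $e\delta$ on $\Lambda$, and hence on $\Lambda'$. Since $\delta_{M'}$ takes integer values, $\delta(\Lambda')\subseteq e^{-1}\ZZ$. Consequently,
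\[
N=[\,\Lambda'\cap\ell:\Lambda\cap\ell\,]\cdot[\,\delta(\Lambda'):\delta(\Lambda)\,]\ \leq\ h\cdot em .
\]
So every composition factor of $M$ has length at least $N/(hm)$ over $B_\Lambda$. These lengths add up to $N$, and so there are at most $hm$ composition factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Write $\Gamma$ as the union of lattices $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$.

(1) By Proposition~\ref{bound} and Lemma~\ref{union}, $A\otimes L$ is right noetherian and right hereditary for every field $L\supseteq k$. Now apply Proposition~\ref{PI} with $A_n=A(\Lambda_n)$.

(2) Suppose that $H=\Gamma\cap\ell$ is not cyclic. Then $H$ is not finitely generated, and so the group algebra $kH$ is not noetherian. As $\wedge$ vanishes on $\ell$, this group algebra is a subalgebra of $A$, and $A$ is free over it on both sides. Hence $A$ is not noetherian on either side.

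(3) The first assertion was noted in Section~\ref{background}. If $\Gamma$ is not finitely generated, then the $\Lambda_n$ may be taken to be distinct, and Proposition~\ref{diagonal} applies.
\end{proof}

It remains to find saturating groups that are not finitely generated. Let $\mathcal{P}$ be an infinite set of primes. For each $p\in\mathcal{P}$ choose a point $z_p\in\PP^1(\mathbb{F}_p)$, represented by a vector $v_p\in\ZZ^2\smallsetminus p\ZZ^2$. We regard $Z=\{z_p\}$ as a set of closed points of $\PP^1_\ZZ$, and we define
\[
\Gamma_Z=\ZZ^2+\sum_{p\in\mathcal{P}}\ZZ\,p^{-1}v_p .
\]
To see the analogy with \cite{RS}, let $\mathcal{I}_n$ be the product of the ideal sheaves of the first $n$ points of $Z$. Then $\Gamma_Z$ is the union of the duals of the lattices $\mathrm{H}^0(\PP^1_\ZZ,\,\mathcal{I}_n\otimes\mathcal{O}(1))$.

\begin{lemma}\label{sections}
The group $\Gamma_Z$ is not finitely generated. It is saturating if and only if each section of $\PP^1_\ZZ\to\operatorname{Spec}\ZZ$ contains only finitely many points of $Z$. In particular, it is saturating if $Z$ is critically dense.
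\end{lemma}

\begin{proof}
We have $\Gamma_Z/\ZZ^2\cong\bigoplus_{p\in\mathcal{P}}\ZZ/p\ZZ$, which gives the first assertion. A primitive vector $\beta\in\ZZ^2$ determines both a line $\QQ\beta$ and a section, and all lines and sections arise in this way. The group $(\Gamma_Z\cap\QQ\beta)/\ZZ\beta$ embeds in $\Gamma_Z/\ZZ^2$. It has an element of order $p$ exactly when $p\in\mathcal{P}$ and $\beta\in\ZZ v_p+p\ZZ^2$; that is, exactly when the section contains $z_p$. The rest of the lemma follows, since $\Gamma_Z\cap\QQ\beta$ is cyclic if and only if this quotient is finite.
\end{proof}

For instance, one may take all primes and set $v_p=(1,\lfloor\log p\rfloor)$. Given $0\neq f\in\ZZ[t]$, we have $0<|f(\lfloor\log p\rfloor)|<p$ for all large $p$, and so this set $Z$ is critically dense. The next example has the extra symmetry needed for Theorem~\ref{mainthm}.

\begin{example}\label{golden}
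Let $\mathcal{P}$ be the set of primes modulo which $t^2-t-1$ has a root. This set is infinite, as it is for any nonconstant integer polynomial. For $p\in\mathcal{P}$ choose such a root $n_p\in\ZZ$, and put $v_p=(1,n_p)$. If the section given by a primitive vector $(a,b)$ contains $z_p$, then $p$ divides the nonzero integer $b^2-ab-a^2$. So $\Gamma=\Gamma_Z$ is saturating, by Lemma~\ref{sections}.

Define $\psi(a,b)=(b,a+b)$. Then $\psi(v_p)\equiv n_pv_p \pmod p$ and $\psi^{-1}=\psi-1$, and so $\psi(\Gamma)=\Gamma$. Since $\det\psi=-1$, the map $x^\alpha\mapsto x^{\psi(\alpha)}$ is an anti-automorphism of $A(\Gamma)$. Thus $A(\Gamma)\cong A(\Gamma)^{\op}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $A=A(\Gamma)$ with $\Gamma$ as in Example~\ref{golden}. Parts (1), (2) and (3) follow from that example, Theorem~\ref{criterion} and the comments after Assumptions~\ref{conv}. By Lemma~\ref{localize}, $D$ also satisfies part~(2). Since $D\cong D^{\op}$, Proposition~\ref{diagonal}(2) shows that $D\otimes D$ is not noetherian on either side. By Lemma~\ref{localize} again, the same is true of $A\otimes D$.
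\end{proof}

\section{A finitely generated example}\label{affine}

We now enlarge the lattice by increasing its rank. The advantage is that all the steps can then be generated from the first by a single automorphism.

Let $F$ be a field and let $p_{ij}\in F^\times$, for integers $i<j$, be multiplicatively independent. Let $\Gamma$ be free abelian on $\{e_i:i\in\ZZ\}$, and set $c(e_j,e_i)=p_{ij}$ if $i<j$ and $c(e_j,e_i)=1$ otherwise. Then $A=F_c\Gamma$ is generated over $F$ by the elements $x_i=x^{e_i}$ and their inverses, with relations
\begin{equation}\label{relations}
x_jx_i=p_{ij}\,x_ix_j\qquad\text{for } i<j .
\end{equation}
Enumerate $\ZZ$ in some way, and let $A_n$ be the $F$-subalgebra generated by the first $n$ of the $x_i$ and their inverses.

\begin{proposition}\label{infinite}
The algebra $A$ is simple, with centre $F$. If $R$ is a right (respectively left) noetherian PI $F$-algebra, then $A\otimes_FR$ is right (respectively left) noetherian.
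\end{proposition}

\begin{proof}
By Theorem~\ref{MPthm}, $A$ is a union of simple rings and so is simple. Its centre is spanned by the central monomials. If $\alpha\neq0$, then the independence of the $p_{ij}$ shows that $x^\alpha$ does not commute with any $x_i$ that does not occur in it. So the centre is $F$.

Since $A^{\op}$ has the same form as $A$, it is enough to prove the last assertion on the right. Let $L\supseteq F$ be a field and put $B_n=A_n\otimes_FL$. By Lemma~\ref{union} and Proposition~\ref{PI}, it suffices to show that $M=S\otimes_{B_n}B_{n+1}$ is simple whenever $n\geq 1$ and $S$ is a simple $B_n$-module. Note that $M$ is a proper factor of $B_{n+1}$, and so it has finite length by Theorem~\ref{MPthm}.

Write $B_{n+1}=B_n[y^{\pm1};\tau]$, so that $M=\bigoplus_{i\in\ZZ}S\otimes y^i$. Define the \emph{width} of a nonzero element of $M$ to be the difference between its largest and smallest degrees in $y$. Suppose that $M'$ is a nonzero proper submodule of $M$, and choose a nonzero $m\in M'$ of least width $w$. Since each nonzero homogeneous element generates $M$, we have $w\geq1$. After multiplying by a power of $y$ we may write $m=\sum_{i=0}^ws_i\otimes y^i$ with $s_0\neq0$.

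If $b\in B_n$ and $s_0b=0$, then $mb=0$ by the minimality of $w$. So $s_0b\mapsto mb$ defines a $B_n$-homomorphism $S\to M$, which extends to an endomorphism $\varphi$ of $M$. For $0\neq s\in S$, minimality also shows that $\varphi(s\otimes 1)$ has nonzero components in both degree $0$ and degree $w$. Hence $\varphi$ sends an element of width $d$ to a nonzero element of width $d+w$. Thus $\varphi$ is injective but not surjective, which is impossible as $M$ has finite length.
\end{proof}

We would like to adjoin the shift $x_i\mapsto x_{i+1}$ to $A$. Some care is needed here.

\begin{remark}
The shift is an $F$-linear automorphism only when $p_{ij}$ depends just on $j-i$. For such parameters, the elements $x_ix_{-i}$ with $i\geq1$ commute with one another. They generate a Laurent polynomial ring in infinitely many variables, over which the algebra is free, and so the algebra is not noetherian. The shift must therefore move the parameters themselves along infinite orbits, just as the automorphism in \cite{RS} must move the points that are blown up.
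\end{remark}

\begin{assumptions}\label{conv2}
Let $k_0$ be the prime subfield of $k$. Put $O=k_0[s^{\pm1},t^{\pm1}]$ and $F=k_0(s,t)$, and define an automorphism $\sigma$ of $O$ and $F$ by $\sigma(s)=t$ and $\sigma(t)=st$.
\end{assumptions}

\begin{lemma}\label{orbits}
Every $\sigma$-orbit of height one primes of $O$ is infinite, and the set of these orbits is countably infinite. Moreover, $F^\sigma=k_0$.
\end{lemma}

\begin{proof}
The automorphism $\sigma$ acts on exponents through a matrix with eigenvalues $(1\pm\sqrt5)/2$, and this matrix has no nonzero periodic vector. Suppose that $0\neq f\in O$ and that $\sigma^n(f)$ is a unit multiple of $f$ for some $n\geq1$. Then $\sigma^n$ permutes the finite set of differences of exponents of $f$. So $f$ has only one term, and is a unit. This proves the first assertion.

The number of terms of a generator is an invariant of the orbit of a height one prime. Hence the irreducible elements $t-(1+s+\dots+s^m)$, for $m\geq 1$, give infinitely many orbits. There are only countably many because $O$ is countable. Finally, the divisor of a nonzero invariant element of $F$ is a finite sum that is fixed by $\sigma$, and so it is zero. The element is therefore a unit of $O$, and the only invariant units are the constants.
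\end{proof}

Choose irreducible elements $f_1,f_2,\ldots\in O$ that give exactly one prime from each orbit, and set
\[
p_{ij}=\sigma^i(f_{j-i})\qquad\text{for } i<j .
\]
By Lemma~\ref{orbits}, the $p_{ij}$ run exactly once through the irreducible elements of $O$, up to units. In particular, they are multiplicatively independent, and
\begin{equation}\label{allF}
F=O[\,p_{ij}^{-1}: i<j\,].
\end{equation}
Let $A$ be the $F$-algebra defined by \eqref{relations} with these parameters. Since $\sigma(p_{ij})=p_{i+1,j+1}$, we can extend $\sigma$ to a $k_0$-automorphism of $A$ by setting $\sigma(x_i)=x_{i+1}$. Define
\[
T_0=A[\theta^{\pm1};\sigma]\qquad\text{and}\qquad T=T_0\otimes_{k_0}k,
\]
where $\theta a\theta^{-1}=\sigma(a)$ for $a\in A$.

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
The $k_0$-subalgebra of $T_0$ generated by $s^{\pm1}$, $x_0^{\pm1}$ and $\theta^{\pm1}$ contains $O$ and all the $x_i^{\pm1}$. By \eqref{relations} it contains each $p_{ij}^{-1}$, and so by \eqref{allF} it equals $T_0$. Thus $T$ is generated over $k$ by three elements and their inverses.

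The ring $F\otimes_{k_0}k$ is a localization of $k[s,t]$. So each $A_n\otimes_{k_0}k$ is an iterated skew Laurent extension of a noetherian domain, and is itself a noetherian domain. It follows that $A\otimes_{k_0}k$ and $T$ are domains.

By Proposition~\ref{infinite}, $A$ is simple with centre $F$. No nonzero power of $\sigma$ fixes $s$, and so no such power is inner. Hence $T_0$ is simple \cite[Theorem~1.8.5]{MR}. A central element of $T_0$ commutes with $s$ and therefore lies in $A$. It then lies in $F^\sigma=k_0$. Thus $T_0$ is central simple over $k_0$, and so $T$ is simple.

(1) Let $R$ be a right noetherian PI $k$-algebra. Then $R'=F\otimes_{k_0}R$ is a central localization of $R[s,t]$, and so it is a right noetherian PI $F$-algebra. By Proposition~\ref{infinite}, $A\otimes_{k_0}R=A\otimes_FR'$ is right noetherian. Therefore so is
\[
T\otimes R\ =\ (A\otimes_{k_0}R)[\theta^{\pm1};\sigma\otimes1].
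\]
The same proof works on the left, and taking $R=k$ shows that $T$ is noetherian. The assertion for $Q$ follows from Lemma~\ref{localize}.

(2) The noetherian domains $A_n\otimes_{k_0}k$ form a strictly ascending chain of $k$-subalgebras of $T$. Over each of them, $T$ is a free right module on a basis of monomials $\theta^mx^\alpha$ that contains $1$. Now apply Proposition~\ref{diagonal}.
\end{proof}

\end{document}
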